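\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}
\title{Star colorings of arbitrary tori and of Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Counting edges shows that a star coloring of a regular graph of degree $\Delta$ needs more than $\Delta/2$ colors. We prove that this bound is asymptotically attained by all tori of large dimension: a product of $d$ cycles has star chromatic number $(1+o(1))d$, whatever the lengths of the cycles. This closes, to first order, a gap left by Fertin, Raspaud and Reed in 2004. We also prove that for each prime power $q$ the Hamming graph $H(d,q)$ has star chromatic number $(1/2+o(1))(q-1)d$.
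\end{abstract}

\section{Introduction}\label{sec:introduction}
A {\em star coloring} of a graph $G$ is a proper vertex coloring in which no path on four vertices uses only two colors. Equivalently, any two color classes induce a forest of stars. The least possible number of colors is the {\em star chromatic number} $\chi_s(G)$. A $d$-dimensional {\em torus} is a Cartesian product $C_{\ell_1}\cart\cdots\cart C_{\ell_d}$ of cycles of lengths $\ell_i\ge3$, and the {\em Hamming graph} $H(d,q)$ is the product of $d$ copies of the complete graph~$K_q$.

If a star coloring has $k$ colors, then summing over the forests induced by pairs of color classes gives $|E(G)|\le(k-1)|V(G)|$. So a regular graph of degree $\Delta$ satisfies
\begin{equation}\label{eq:lower}
\chi_s(G)\ge \frac{\Delta}{2}+1 .
\end{equation}
We will show that this count gives the right answer, up to a factor $1+o(1)$ as the dimension grows, for all tori and for Hamming graphs over any alphabet of prime power size. The colorings are assembled from Hamming codes and a suitable orientation of the edges.

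Star colorings were introduced by Gr\"unbaum \cite{grunbaum}. The problem for tori goes back to Fertin, Raspaud and Reed \cite{FRR}, who proved that a $d$-dimensional torus $T$ has
\[
d+2\le\chi_s(T)\le 2d^2+d+1,
\]
and that $2d+1$ colors suffice when every side length is divisible by $2d+1$. For arbitrary side lengths, P\'or and Wood \cite{PW} lowered the upper bound to $6d+O(\log d)$; a linear bound is also given by Ago and Slivkov\'a \cite{AS}. The work closest to ours is the recent preprint \cite{recent} on hypercubes, grids and tori. It shows that large $d$-dimensional grids have star chromatic number $d+3$, by first coloring tori with suitably chosen side lengths. Our error term is weaker, but we need no assumption on the size, parity or divisibility of the sides.

Upper bounds for these graphs usually come from {\em distance-two colorings}, in which any two vertices at distance one or two get different colors. Such a coloring is a star coloring, but it needs more than $\Delta$ colors. For instance, the best distance-two colorings of $H(d,q)$, with $q$ a prime power, have $(1+o(1))(q-1)d$ colors, which is twice the bound~\eqref{eq:lower}. To save the factor of two we use orientations. Say that an orientation {\em certifies} a proper coloring if
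\begin{center}
whenever an edge points from $v$ to $u$, no other neighbor of $v$ has the color of~$u$.
\end{center}
A certified coloring is a star coloring, since the middle edge of a two-colored path on four vertices could not point either way. This criterion is from Albertson et al.\ \cite{ACKKR}. To approach \eqref{eq:lower}, we will arrange that about half of the edges at each vertex point outwards, and that the in-neighbors are crowded into very few colors.

As an example, take two bipartite graphs $G$ and $H$ with distance-two colorings $f$ and $g$ that use the same $k$ colors. Call a vertex $(y,z)$ of the bipartite graph $G\cart H$ exceptional if $f(y)=g(z)$, and give it one of two new colors, according to the side of $G$ containing~$y$. Color any other vertex $(y,z)$ with $f(y)$ if it is even, and with $g(z)$ if it is odd. No two exceptional vertices are adjacent, and we make them sinks. Orient the remaining $G$-edges towards their even ends and the remaining $H$-edges towards their odd ends. The coloring is proper and this orientation certifies it, so $\chi_s(G\cart H)\le k+2$. Together with \"Osterg\aa rd's distance-two colorings \cite{ostergard}, this already handles hypercubes, and we claim no novelty for that case (compare \cite{recent}). The argument depends on the bipartition, and so it does not apply to odd cycles or to cliques of size three or more.

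\bigskip

From now on all products are Cartesian, and $G^n$ is the product of $n$ copies of~$G$; thus $H(d,q)=K_q^d$. The following theorem covers tori and Hamming graphs together.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $\varepsilon>0$ there is a $d_0$ with the following property. If $G$ is a product of $d\ge d_0$ graphs, each of which is either $K_q$ or a cycle of arbitrary length, and $\Delta$ is the degree of~$G$, then
\[
\frac{\Delta}{2}<\chi_s(G)\le(1+\varepsilon)\frac{\Delta}{2}.
\]
In particular, $\chi_s(T)=(1+o(1))d$ uniformly over all $d$-dimensional tori~$T$, and $\chi_s(H(d,q))=(1/2+o(1))(q-1)d$.
\end{theorem}

The lower bound follows from \eqref{eq:lower}, so only the upper bound needs proof.

\section{Reduction to alphabets of characteristic two}\label{sec:reduce}
Write $G\preceq H$ if there is a {\em locally injective homomorphism} from $G$ to $H$, that is, a map of vertices that sends edges to edges and is injective on the neighborhood of each vertex. For example, $G\preceq H$ if $G$ is a subgraph of~$H$. Also, $G\preceq K_k$ exactly when $G$ has a distance-two coloring with at most $k$ colors.

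The basic example is the syndrome map of a Hamming code. Let $q$ be a prime power, and let $h_1,\ldots,h_m$ be nonzero vectors, one from each one-dimensional subspace of~$\F_q^a$. Changing one coordinate of $x\in\F_q^m$ adds a nonzero vector to $\sum x_ih_i$, and different changes add different vectors. Hence
\begin{equation}\label{eq:hamming}
K_q^m\preceq K_{q^a}\qquad\mbox{for}\qquad m=\frac{q^a-1}{q-1}.
\end{equation}

We will use maps of this kind to compress blocks of coordinates to single symbols, and then pull a coloring back from the smaller product. (Orientations of the hypercube are lifted through such a block map in \cite{BBGT}.) The facts that we need are collected in the next theorem. Part (b) is obtained by the method of Kabatyanskii and Panchenko \cite{KP}, and for $q=2$ it is the theorem of \"Osterg\aa rd \cite{ostergard}; we include the short proof. Parts (c) and (d) start from the linear form $\sum ix_i$ of Golomb and Welch \cite{GW}, which is also used in \cite{FRR}.

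\begin{theorem}\label{thm:reduce}
The relation $\preceq$ has these properties.
\begin{itemize}
\item[(a)] It is transitive, and if $G\preceq H$ and $G'\preceq H'$ then $G\cart G'\preceq H\cart H'$. If $G\preceq H$ then $\chi_s(G)\le\chi_s(H)$.
\item[(b)] For a fixed prime power $q$ and $n\to\infty$, we have $K_q^n\preceq K_k$ for some $k=(1+o(1))(q-1)n$.
\item[(c)] For fixed $\ell\ge3$ and $n\to\infty$, we have $C_\ell^n\preceq K_k$ for some $k=(2+o(1))n$.
\item[(d)] If $\ell_1,\ldots,\ell_m\ge(2m+1)(2m+2)$, then $C_{\ell_1}\cart\cdots\cart C_{\ell_m}\preceq K_{2m+2}$.
\end{itemize}
\end{theorem}
\begin{proof}
In part (a), the first two claims follow by composing the maps and by applying them coordinatewise. For the last claim, give each vertex of $G$ the color of its image under a star coloring of~$H$. This coloring is proper. Suppose that a path on four vertices uses only two colors, and let $w_1w_2w_3w_4$ be its image, a walk in~$H$. Local injectivity gives $w_1\ne w_3$ and $w_2\ne w_4$, and $w_1\ne w_4$ because their colors differ. So the walk is a two-colored path in~$H$, which is impossible.

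For part (b), let $n$ be large and let $Q$ be the power of $q$ with $(\log n)^3\le Q<q(\log n)^3$. Put
\[
s=\left\lceil\frac{(q-1)n}{Q-1}\right\rceil,\qquad j=\left\lfloor\frac{\log s}{\log Q}\right\rfloor,\qquad y=s^{1/j}.
\]
Then $j\sim\log n/(3\log\log n)$ and $Q\le y<Q^{1+1/j}=(1+o(1))Q$. Baker, Harman and Pintz \cite{BHP} proved that $[z-z^{0.525},z]$ contains a prime for all large~$z$, so there is a prime $p$ with $y\le p\le y+y^{0.6}$. We have $Q\le p$ and $s\le p^j\le(p^{j+1}-1)/(p-1)$. Applying \eqref{eq:hamming} first over $\F_q$, to each of $s$ blocks of coordinates, and then over $\F_p$ gives
\[
K_q^n\preceq K_Q^s\preceq K_p^s\preceq K_{p^{j+1}}.
\]
Since $j+1\le\log n$ and $y^{-0.4}\le(\log n)^{-1.2}$, we have $(p/y)^{j+1}\to1$. Therefore
\[
p^{j+1}\sim y^{j+1}=sy\sim sQ\sim(q-1)n .
\]

For part (c), note that $\ell$ is divisible by $4$ or by an odd prime~$p$. In the first case reduction modulo $4$ gives $C_\ell\preceq C_4=K_2^2$, so $C_\ell^n\preceq K_2^{2n}$ and part (b) applies. In the second case $C_\ell\preceq C_p$. Put $m=(p-1)/2$. The residues $\pm1,\ldots,\pm m$ are distinct and nonzero modulo~$p$, so the map $x\mapsto\sum_{i=1}^m ix_i$ shows that $C_p^m\preceq K_p$. Hence $C_\ell^n\preceq K_p^{\lceil n/m\rceil}$, and part (b) gives $k\sim(p-1)n/m=2n$.

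For part (d), put $M=2m+1$ and let $\alpha_i$ be an integer multiple of $1/\ell_i$ nearest to $i/M$. Then
\[
\left|\alpha_i-\frac iM\right|\le\frac1{2\ell_i}\le\frac1{2M(M+1)},
\]
and $\varphi(x)=\sum_{i=1}^m\alpha_ix_i$ is a well-defined map from the torus to the circle $\mathbb R/\mathbb Z$. If two vertices are at distance one or two, then their images differ by $\pm\alpha_i$, by $\pm2\alpha_i$, or by $\pm\alpha_i\pm\alpha_j$ with $i\ne j$. None of the corresponding integers $\pm i$, $\pm2i$, $\pm i\pm j$ is divisible by~$M$. So the distance between the images on the circle is at least
\[
\frac1M-\frac1{M(M+1)}=\frac1{M+1}.
\]
Cut the circle into $M+1$ equal half-open arcs, and color $x$ by the arc containing $\varphi(x)$. This is a distance-two coloring with $2m+2$ colors.
\end{proof}

Part (d) lets us treat all long cycles alike, so that only finitely many types of factor remain. Each type can be compressed, with little waste, into any sufficiently large alphabet. We are therefore free to choose the alphabet.

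\begin{corollary}\label{cor:reduce}
Theorem~\ref{thm:main} follows if, for each fixed power of two $r\ge4$,
\begin{equation}\label{eq:goal}
\chi_s(K_r^n)\le\left(\frac12+o(1)\right)rn\qquad\mbox{as }n\to\infty.
\end{equation}
\end{corollary}
\begin{proof}
Choose $0<\eta<1$ with $(1+2\eta)/(1-\eta)<1+\varepsilon$. Choose $m\ge1/(2\eta)$ so that $2m+2$ is a power of two, and put $L=(2m+1)(2m+2)$. Sort the possible factors into fewer than $L$ types: one type for $K_q$, one for each $C_\ell$ with $3\le\ell<L$, and one for all cycles of length at least~$L$.

We claim that if the real number $D$ is large enough, then every product of factors of a single type with degree at most $D$ has a distance-two coloring with at most $(1+2\eta)D$ colors. For $K_q$ and for the short cycles this follows from parts (b) and (c) of Theorem~\ref{thm:reduce}. If $B$ is a product of at most $D/2$ long cycles, then grouping the cycles $m$ at a time and using part (d) gives
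\[
B\preceq K_{2m+2}^{\lceil D/(2m)\rceil}.
\]
By part (b), the graph $B$ then has a distance-two coloring with at most $(1+o(1))(2m+1)D/(2m)$ colors as $D\to\infty$. Since $(2m+1)/(2m)\le1+\eta$, the claim follows.

Fix a power of two $r\ge4$ so large that the claim holds for $D=r/(1+2\eta)$, and that $\max(2,q-1)\le\eta D$. All choices so far depend only on $q$ and~$\varepsilon$.

Now let $G$ be as in Theorem~\ref{thm:main}. Divide the factors of each type greedily into blocks of degree at most~$D$. With at most one exception for each type, the blocks have degree greater than $(1-\eta)D$. So the number $n$ of blocks satisfies
\[
\frac{\Delta}{D}\le n\le\frac{\Delta}{(1-\eta)D}+L .
\]
Each block $B$ has $B\preceq K_r$, and hence $G\preceq K_r^n$. Since $\Delta\ge d$, both $\Delta$ and $n$ tend to infinity with~$d$. By part (a) and \eqref{eq:goal},
\[
\chi_s(G)\le\left(\frac12+o(1)\right)\left(\frac{1+2\eta}{1-\eta}\,\Delta+rL\right),
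\]
which is at most $(1+\varepsilon)\Delta/2$ when $d$ is large in terms of $q$ and~$\varepsilon$.
\end{proof}

\section{Using a different syndrome in each class}\label{sec:syndrome}
Fix a power of two $r\ge4$, and identify the vertices of $K_r^n$ with~$\F_r^n$. Define the {\em class} of a vertex $x$ to be
\[
c(x)=x_1+\cdots+x_n\in\F_r .
\]
Adjacent vertices have different classes. More precisely, if $c\ne c(v)$, then $v$ has exactly $n$ neighbors in class~$c$, obtained by adding $\delta=c+c(v)$ to one coordinate. The $r$ classes will take the place of the two sides of a bipartite graph, and each will get its own palette of about $n/2$ colors.

In the bipartite example, the color of an even vertex ignored half of the coordinates. Here the half to be ignored has to depend on the class from which the vertex is being viewed, although the vertex can have only one color. Characteristic two makes something like this possible. For $s\ne0$ the map $z\mapsto z(z+s)$ is additive on~$\F_r$, and its kernel is $\{0,s\}$. So it overlooks a change by $s$ and detects every other change.

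Fix a linear order on~$\F_r$, and define two opposite tournaments by
\[
c\to_+c'\ \mbox{ if }\ c<c',\qquad\qquad c\to_-c'\ \mbox{ if }\ c>c'.
\]
Let $S=\F_r\setminus\{0\}$. For $c\in\F_r$, $\sigma\in\{+,-\}$ and $s\in S$, define an additive map on $\F_r$ by
\[
P_{c,\sigma,s}(z)=
\begin{cases}
z(z+s)&\mbox{if }c\to_\sigma c+s,\\
z&\mbox{if }c+s\to_\sigma c.
\end{cases}
\]
Let $F$ be a finite field containing~$\F_r$, with $Q$ elements, and let $E=F^S$ be the set of vectors over $F$ with entries indexed by~$S$. A {\em label} is a pair $i=(\sigma,w)$, where $\sigma$ is a sign and $w\in E$ has no zero entry. The number of labels is
\[
t=2(Q-1)^{r-1},
\]
which is nearly $2|E|$ when $Q$ is large. For each class $c$ and label $i=(\sigma,w)$, define an additive map $A_{c,i}:\F_r\to E$ by
\[
A_{c,i}(z)=\bigl(w_s\,P_{c,\sigma,s}(z)\bigr)_{s\in S}.
\]
These maps will play the part of the columns of a parity check matrix. The next lemma is the only property of them that we need, apart from additivity.

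\begin{lemma}\label{lem:key}
Let $c\in\F_r$ and $\delta\in S$, and let $i=(\sigma,w)$ be a label. Then $A_{c,i}(\delta)\ne0$. If moreover $c+\delta\to_\sigma c$, then $A_{c,i}(\delta)\ne A_{c,i'}(\delta)$ for every label $i'\ne i$.
\end{lemma}
\begin{proof}
For $s\ne\delta$, the value $P_{c,\sigma,s}(\delta)$ is $\delta$ or $\delta(\delta+s)$, and so it is nonzero. There is such an $s$ in $S$ because $r\ge4$, and this proves the first claim. For $s=\delta$, the value $P_{c,\sigma,\delta}(\delta)$ is nonzero exactly when $c+\delta\to_\sigma c$.

Now suppose that $c+\delta\to_\sigma c$, so that $A_{c,i}(\delta)$ has no zero entry, and let $i'=(\sigma',w')\ne i$. If $\sigma'\ne\sigma$, then $c\to_{\sigma'}c+\delta$, and the entry of $A_{c,i'}(\delta)$ indexed by $\delta$ is zero. If $\sigma'=\sigma$, then $w_s\ne w'_s$ for some~$s$. The entries indexed by $s$ are then $w_s$ and $w'_s$ multiplied by the same nonzero element. In both cases the two vectors differ.
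\end{proof}

We can now prove \eqref{eq:goal}. First let $n=bt$. Split the coordinates into $b$ blocks of size~$t$, and index the coordinates of each block by the labels. Thus a vertex has the form $x=(x_{\beta,i})$, where $1\le\beta\le b$ and $i$ is a label. Its class $c(x)$ is still the sum of all $n$ coordinates. If $v$ and $u$ differ in a single coordinate, with label $(\sigma,w)$, then orient the edge from $v$ to $u$ when
\[
c(v)\to_\sigma c(u).
\]
Since $c(v)\ne c(u)$, every edge receives exactly one direction.

For each $c\in\F_r$, define a syndrome map $f_c:\F_r^n\to E^b$ by
\[
f_c(x)=\Bigl(\sum_iA_{c,i}(x_{1,i}),\ \ldots,\ \sum_iA_{c,i}(x_{b,i})\Bigr).
\]
Note that $f_c$ is defined on vertices of every class. Regard $E^b$ as the vertex set of the Hamming graph $K_{|E|}^b$. Since $|E|=Q^{r-1}$ is a prime power, part (b) of Theorem~\ref{thm:reduce} gives a distance-two coloring $\Phi$ of this graph with at most $(1+o(1))Q^{r-1}b$ colors as $b\to\infty$. Give the vertex $x$ of $K_r^n$ the color
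\[
\bigl(c(x),\ \Phi(f_{c(x)}(x))\bigr).
\]
The first component makes this coloring proper. We claim that our orientation certifies it.

Let an edge point from $v$ to $u$, in the coordinate $(\beta,i)$ with $i=(\sigma,w)$. Put $c=c(u)$ and $\delta=c+c(v)$, so that $c+\delta\to_\sigma c$. Let $u'\ne u$ be another neighbor of~$v$. If $c(u')\ne c$ then $u$ and $u'$ have different colors. Otherwise $u'$ is obtained from $v$ by adding the same element $\delta$ in a coordinate $(\beta',i')\ne(\beta,i)$. By additivity,
\begin{itemize}
\item $f_c(u)$ is obtained from $f_c(v)$ by adding $A_{c,i}(\delta)$ in position~$\beta$, and
\item $f_c(u')$ is obtained from $f_c(v)$ by adding $A_{c,i'}(\delta)$ in position~$\beta'$.
\end{itemize}
By Lemma~\ref{lem:key}, both added vectors are nonzero, and they are different if $\beta=\beta'$. So $f_c(u)$ and $f_c(u')$ are distinct neighbors of $f_c(v)$ in $K_{|E|}^b$, and $\Phi$ gives them different colors. Hence $u$ and $u'$ have different colors, which proves the claim.

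We therefore have a star coloring of $K_r^{bt}$ with at most $(1+o(1))rQ^{r-1}b$ colors. For general~$n$, take $b=\lceil n/t\rceil$ and restrict the coloring to a subgraph isomorphic to~$K_r^n$. This gives
\[
\limsup_{n\to\infty}\frac{\chi_s(K_r^n)}{n}\le\frac{rQ^{r-1}}{t}=\frac r2\left(\frac{Q}{Q-1}\right)^{r-1}.
\]
The left side does not depend on~$Q$, which can be any power of~$r$. Letting $Q\to\infty$ proves \eqref{eq:goal}, and by Corollary~\ref{cor:reduce} the proof of Theorem~\ref{thm:main} is complete. \qed

\bigskip

To illustrate the construction, take $r=4$ with the order $0<1<\omega<\omega^2$, and consider the class $c=1$. The table lists the vectors $(P_{1,\sigma,s}(\delta))_{s=1,\omega,\omega^2}$; multiplying entrywise by $w$ gives $A_{1,(\sigma,w)}(\delta)$.
\[
\begin{array}{|c|c|c|c|}\hline
\delta&c(v)&\sigma=+&\sigma=-\\ \hline
1&0&(1,\omega^2,\omega)&(0,1,1)\\ \hline
\omega&\omega^2&(\omega,0,\omega)&(1,\omega,\omega)\\ \hline
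\omega^2&\omega&(\omega^2,\omega^2,0)&(1,\omega^2,\omega^2)\\ \hline
\end{array}
\]
In each row, the vector with no zero entry belongs to the edges pointing from $v$ into class~$1$. As $w$ varies, these edges produce $(Q-1)^3$ different changes of syndrome. The equally many edges pointing the other way produce only $(Q-1)^2$ changes, and the two sets of changes are disjoint.

\section{Concluding remarks}\label{sec:conclusion}
We have seen that counting edges determines the star chromatic number, to first order, of every high-dimensional torus and of the Hamming graphs over finite fields. Two other parameters of these graphs are determined along the way. The proof of \eqref{eq:lower} uses only that any two color classes induce a forest, so Theorem~\ref{thm:main} also holds for the acyclic chromatic number. Moreover, applying part (b) of Theorem~\ref{thm:reduce} to the graph $K_r^n$ in the proof of Corollary~\ref{cor:reduce} shows that every $d$-dimensional torus has a distance-two coloring with $(2+o(1))d$ colors. This is asymptotically best possible, and improves the bound $6d+O(\log d)$ of \cite{PW}.

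The method also gives bounds for other factors. If each of $G_1,\ldots,G_d$ has a distance-two coloring with $q$ colors, where $q$ is a fixed prime power, then $G_1\cart\cdots\cart G_d\preceq K_q^d$ and so
\[
\chi_s(G_1\cart\cdots\cart G_d)\le\left(\frac12+o(1)\right)(q-1)d .
\]
The Hamming graphs show that the constant here cannot be lowered.

We have not determined the answer for Hamming graphs whose alphabet size is not a prime power. Passing to the next prime power gives bounds whose ratio tends to one as the alphabet grows, but for $q=6$ it gives only
\[
\frac52\,d<\chi_s(H(d,6))\le(3+o(1))d .
\]
The hypothesis on $q$ is used only through part (b) of Theorem~\ref{thm:reduce}. So Theorem~\ref{thm:main} holds for every $q$ for which $H(n,q)$ has distance-two colorings with $(1+o(1))(q-1)n$ colors.

Finally, the error term in our proof tends to zero very slowly. Regular graphs of degree $2p$ that can be star colored with $p+2$ colors have a rigid structure, described by Shalu and Antony \cite{SA}, but a few more colors may give much more freedom. Is there an absolute constant $C$ such that every $d$-dimensional torus with sufficiently long sides, of any parities, has a star coloring with $d+C$ colors?

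\end{document}
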